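\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\def\RR{\mathbb{R}}
\def\GGG{\mathcal{G}}
\def\AAA{\mathcal{A}}
\def\bfi{\mathbf{i}}
\def\ud{\,{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{frontmatter}

\title{Detecting Approximate Symmetries and Congruences\\ of Plane and Space Shapes in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the symmetries and congruences of inexact shapes, given as arbitrary arrays of $N$ pixels or voxels. We show that an isometry maximizing the normalized correlation of two such shapes, up to an additive error $\varepsilon$, can be found by a randomized algorithm in time $N(\varepsilon^{-1}\log N)^{O(1)}$. In space, the standard search by fast Fourier transforms takes time $N^2\log N$. The same near-linear bound holds for plane similarities of bounded ratio, and for the best approximate symmetry of a fixed type whose center, axis or plane is unknown. Nothing is assumed about smoothness, noise or occlusion. The proof plays the trilinear restriction inequality against the nonlinear Loomis--Whitney inequality, to show that the best translation for a random rotation can be found in polylogarithmic expected time.
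\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}
\noindent Deciding whether a shape is symmetric, or whether two shapes are congruent, is a basic task in Computer Graphics, Computer Vision and Structural Biology.

For exact input much is known. Finite point sets are treated in \cite{Alt88}. Alc\'azar, Hermoso and Muntingh \cite{AHM} find symmetries of rational curves from the M\"obius transformations that they induce on the parameter. The case left pending there, space rotations, was settled in \cite{AHM2}, and \cite{HJ} covers projective equivalences in any dimension. As \cite{AHM} points out, however, applications mostly supply inexact or incomplete shapes and ask for \emph{approximate} symmetries. The algebraic methods then no longer apply. Moreover, a missing or spurious part moves the centroid, so the translation must be searched for together with the rotation. We study this problem for shapes given on a grid of side $m$, with $N=m^2$ pixels or $N=m^3$ voxels.

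In Computer Graphics, approximate symmetries are often found by voting \cite{Mitra}, which does not certify a global optimum. If the center is known, all rotations about it can be scored in time $O(m^4)$ with spherical harmonics \cite{Kazhdan,Kovacs}. The work closest to ours is that of Korman, Litman, Avidan and Bronstein \cite{KLAB}. They place the center at the centroid and obtain an additive guarantee by testing a net of transformations, whose density depends on the total variation of the shape. For thin or rough shapes, a net of all space isometries needs about $m^6$ elements.

In Computer Vision, additive guarantees for matching are obtained from nets or votes \cite{ASS,KRT,FastMatch}. These methods are fast for smooth images or fat regions. The method of \cite{OATM} turns the search into a closest-pair problem on two much smaller sets. For worst-case vectors, however, the known closest-pair algorithms, such as \cite{Valiant}, save only an exponent that tends to zero with the error.

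In Structural Biology, the standard global method runs through the rotations and treats the translations by a fast Fourier transform \cite{KK}. This costs $m^6\log m$ in space and $m^3\log m$ in the plane. Faster methods restrict the translations \cite{Rangan} or alternate between rotations and translations \cite{Kruse}.

To our knowledge, no algorithm was known that aligns arbitrary volumes to within every fixed $\varepsilon$ in time $N^{2-c}$, with $c>0$ independent of $\varepsilon$. We obtain time $N(\varepsilon^{-1}\log N)^{O(1)}$, which for fixed $\varepsilon$ is optimal up to logarithms. Within this time we even find a nearly best translation for \emph{each} of about $N$ prescribed rotations, subject to linear constraints (Theorem~\ref{th:main}).

The key is a balance between rotations and translations. Suppose that the spectrum of the shape fills a fraction $\alpha$ of a sphere. Roughly, only a fraction $\alpha^{3/2}$ of the rotations then match three independent frequencies in magnitude, and each of these leaves only $\alpha^{-3/2}$ candidate translations. The first bound comes from the nonlinear Loomis--Whitney inequality \cite{BCW,BB}, and the second from the trilinear restriction inequality \cite{BCT,Guth}. Their product does not depend on $\alpha$. Much of the work goes into spectra that lie close to a line or a plane.

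Several other ideas are borrowed. Filtering rotations by Fourier magnitudes is classical \cite{RC}. Refining and pruning candidates with sampled estimates follows the Goldreich--Levin algorithm and sparse Fourier transforms \cite{GL,Gilbert}. Lemma~\ref{lem:window} is a variational form of the broad--narrow dichotomy of Bourgain and Guth \cite{BG}, modeled on John's ellipsoid. Nearly degenerate triples in trilinear restriction were studied by Ramos \cite{Ramos}.

\section{Correlations of plane and space shapes}\label{sec:generalities}
\noindent Let $n\in\{2,3\}$, $m\geq2$ and $N=m^n$. An \emph{image} is a real function on $\RR^n$ of $L^2$ norm one that vanishes outside $[0,m)^n$ and is constant on each cube of the integer lattice. We call these cubes \emph{voxels}. For $n=3$ let $\GGG=O(3)$, with Haar probability measure ${\rm d}Q$. For $n=2$ let $\GGG=\{sR: R\in O(2),\ 1/2\leq s\leq2\}$, a union of two annuli, with normalized area ${\rm d}Q$. In both cases $\dim\GGG=n$.

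The \emph{correlation} of two images $f,h$ under the map $g(x)=Qx+b$, with $Q\in\GGG$, is
\[
C(Q,b):=\langle f,h_g\rangle=1-\tfrac12\|f-h_g\|_2^2,\qquad h_g:=|\det Q|^{-1/2}\,h\circ g^{-1}.
\]
It vanishes for $|b|>5m$. When $f=h$, it equals one precisely at the symmetries of~$f$.

Let $0<\varepsilon\leq1/100$ and $K:=\varepsilon^{-1}\log N$. We write $x\lesssim y$ if $x\leq K^cy$ for an absolute constant $c$, and $x\approx y$ if $x\lesssim y\lesssim x$. The symbol $O(\cdot)$ hides absolute constants only. A \emph{parameter} is a fixed positive or negative power of $K$, rounded to a power of two. Parameters are chosen in the order in which the proofs require them. We compute on a real RAM with rounding, elementary functions and uniform random numbers.

\begin{lemma}\label{lem:cont}
If $\|Q-Q'\|\leq s/m$ and $|b-b'|\leq s\leq1$, then $|C(Q,b)-C(Q',b')|=O(\sqrt s)$.
\end{lemma}
\begin{proof}
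The map $g'^{-1}g$ moves the points of a ball of radius $O(m)$ about the origin by $O(s)$. So $h\circ g'^{-1}g$ and $h$ differ only within distance $O(s)$ of the voxel faces, where the difference is controlled by the values on nearby voxels. Hence $\|h_g-h_{g'}\|_2^2=O(s)$.
\end{proof}

We use the unitary Fourier transform.

\begin{lemma}\label{lem:tables}
In time $\lesssim N$ one can tabulate functions $p,q$ of norm at most one, with $\|p-\hat f\|_2,\|q-\hat h\|_2\leq\varepsilon/4$. They are supported in a ball of radius $\lesssim1$ and constant on the cubes of a grid of side $\tau\approx1/m$. The nonzero values of $p$ satisfy $1\lesssim|p|^2\leq N$.
\end{lemma}
\begin{proof}
Let $2\pi/\tau$ be an integer of size about $cm/\varepsilon$, with $c$ large, and replace $\hat f$ by its value at the nearest point of $\tau\mathbb Z^n$. By Parseval's identity this preserves the norm, and
\[
\tau^n\sum_{\xi\in\tau\mathbb Z^n}|\hat f(\xi+z)-\hat f(\xi)|^2=\|(e^{-\bfi z\cdot x}-1)f\|_2^2,
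\]
so the $L^2$ error is $O(\tau m)$. Averaging $\|f(\cdot+z)-f\|_2^2=O(|z|)$ over $|z|\leq1/R$ gives $\int_{|\xi|>R}|\hat f|^2=O(1/R)$. We may therefore discard the cubes outside a ball of radius $O(\varepsilon^{-2})$, and then the values below a small parameter. One zero-padded fast Fourier transform gives the remaining values, and $|\hat f|^2\leq N$ by Cauchy--Schwarz.
\end{proof}

Let $\lambda(\xi)$ be $|p(\xi)|^2$ rounded down to a power of two, and zero where $p=0$. It takes $\lesssim1$ values. Let $\mu$ be the probability measure proportional to $\lambda\ud\xi$. Define $\varphi_Q$ by
\[
\varphi_Q\ud\mu=|\det Q|^{1/2}p(\xi)\overline{q(Q^T\xi)}\ud\xi
\quad\text{where}\quad 0<\tfrac\varepsilon8|p(\xi)|\leq|q(Q^T\xi)|\leq\tfrac8\varepsilon|p(\xi)|,
\]
and $\varphi_Q=0$ elsewhere. Then $|\varphi_Q|\leq32/\varepsilon$ and $\int|\varphi_Q|\ud\mu\leq1$. Each of the two cutoffs changes the integral by at most $\varepsilon/4$, so Plancherel's theorem gives
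\begin{equation}\label{eq:fourier}
\Big|C(Q,b)-\int\varphi_Q(\xi)e^{\bfi\xi\cdot b}\ud\mu\Big|\leq\varepsilon\qquad\text{for all }Q,b.
\end{equation}
We also note that
\begin{equation}\label{eq:Y}
\varphi_Q(\xi)\neq0\ \Longrightarrow\ Q^T\xi\in Y(\lambda(\xi)),\qquad Y(\lambda):=\{|q|^2\geq\varepsilon^2\lambda/64\}.
\end{equation}

Blurring the translation multiplies the integrand in \eqref{eq:fourier} by a Gaussian. The next lemma blurs until further blurring would cost correlation. At that point there are significant frequencies in independent directions.

\begin{lemma}\label{lem:window}
Let $V\subset\RR^n$ be a subspace of dimension $\nu\geq1$. Let $u_j$ be at most three real measures with $|u_j|\leq|\varphi_Q|\mu$ and $u_j(\RR^n)\gtrsim1$. There are a parameter $\delta\leq1/100$ and a positive semidefinite matrix $W$ with range $V$, whose nonzero eigenvalues are $\gtrsim1$ and $\lesssim N$, such that:
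\begin{itemize}
\item[(i)] $\prod_j\int e^{-|W\xi|^2/2}\ud u_j\geq(1-\varepsilon)\prod_ju_j(\RR^n)$.
\item[(ii)] Let $V$ be tiled by congruent parallelepipeds of diameter at most $\delta^5$ and volume $\gtrsim1$. Among their preimages under $W$ there are $P_1,\ldots,P_\nu$ with $\max_j|u_j(P_i)|\gtrsim1$ and the following property. For all $\xi_i\in P_i$, the vectors $W\xi_i$ have length at most $2/\delta$ and span a volume at least $\delta^2$.
\end{itemize}
\end{lemma}
We call points $\xi_1,\ldots,\xi_\nu$ with this last property a \emph{$W$-basis}.

\begin{proof}
For a positive semidefinite operator $M$ on $V$, extended by zero on $V^\perp$, put $U_j(M):=\int e^{-\xi^TM\xi/2}\ud u_j$. Then $|U_j|\leq1$. Write $\Pi:=\prod_ju_j(\RR^n)$. The measures are supported in a ball of radius $\lesssim1$, so $U_j(tI)\geq(1-\varepsilon/6)u_j(\RR^n)$ for a small parameter $t$. Their densities are $\lesssim N$, so $|U_j(M)|\lesssim N\|M\|^{-1/2}$. Choose $2\leq L\lesssim N$ such that $\prod_j|U_j(M)|<\Pi/2$ whenever $\|M\|=L^2$.

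Put $\delta_0:=\varepsilon/(6\log(L^2/t))$, and let $M$ maximize
\[
(\det\nolimits_VM)^{\delta_0}\prod_j\max(U_j(M),0)\qquad\text{over }0\leq M\leq L^2I .
\]
Let $W:=M^{1/2}$. Comparison with $tI$ gives (i), and so $U_j(M)\gtrsim1$ for each $j$. In particular $M$ is an interior point. Differentiating in the direction $Wzz^TW$, for a unit vector $z\in V$, we get
\[
\sum_j\frac1{U_j(M)}\int k_z(W\xi)\ud u_j=2\delta_0,\qquad k_z(v):=(z\cdot v)^2e^{-|v|^2/2}.
\]
Thus, for a small parameter $\delta$, every $z$ admits a $j$ with $\int k_z(W\xi)\ud u_j\geq2\delta$. This forces $|Wz|\gtrsim1$.

Call a tile relevant if it contains a point $v$ with $k_z(v)>\delta/4$. Such a point has $|z\cdot v|\geq\sqrt\delta/2$ and $|v|\leq1/\delta$, so there are $\lesssim1$ relevant tiles. The other tiles contribute at most $\delta/4$ to the integral. The function $k_z$ is $3$-Lipschitz with values in $[0,1]$, so replacing it by a constant on each relevant tile costs at most $\delta/4$. Hence the preimage $P$ of some relevant tile has $|u_j(P)|\gtrsim1$.

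Apply this $\nu$ times, each time with $z$ orthogonal to the points $v$ already found. These points span a volume at least $(\sqrt\delta/2)^\nu$. Moving them within their tiles changes the volume by at most $12\delta^3$, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:martingale}
Let $Z$ be a complex random variable with $|Z|\leq L$, let $\mathcal F_0\subset\cdots\subset\mathcal F_J$ be $\sigma$-algebras, and let $P\in\mathcal F_0$ satisfy $|\mathbb E Z1_P|\geq2\gamma>0$. With probability at least $\gamma/L$, the event $P$ occurs, $Z\neq0$, and $|\mathbb E(Z\mid\mathcal F_k)|\geq\gamma$ for all $k$.
\end{lemma}
\begin{proof}
Assume that $\mathbb EZ1_P$ is real and positive. Append ${\rm Re}\,Z1_P$ to the martingale ${\rm Re}\,\mathbb E(Z1_P\mid\mathcal F_k)$, and stop at the first term below $\gamma$. Optional stopping gives $2\gamma\leq\gamma+L\Pr(\text{no term is below }\gamma)$.
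\end{proof}

Finally we need two inequalities from harmonic analysis. The first is the nonlinear Loomis--Whitney inequality \cite{BCW}, in the uniform version of \cite[Theorem~1.3]{BB}.

\begin{theorem}\label{th:LW}
There is an absolute $c_0>0$ with the following property. For $i=1,2,3$, let $B_i$ map the unit ball of $\RR^3$ to $\RR^2$. Suppose that, up to an isometry of $\RR^2$, it is within $c_0$ in the $C^2$ norm of the map deleting the $i$th coordinate. Then for all measurable $Z_i\subset\RR^2$,
\[
\big|\{\omega:|\omega|\leq c_0,\ B_i(\omega)\in Z_i\text{ for all }i\}\big|=O\big((|Z_1||Z_2||Z_3|)^{1/2}\big).
\]
\end{theorem}

The second is the trilinear restriction inequality \cite{BCT} with a logarithmic loss. This form is known, see \cite{Bennett}. We recall its derivation because we need constants that do not depend on the surfaces. It rests on Guth's theorem \cite[Theorem~2]{Guth}: if $\mathbb T_1,\mathbb T_2,\mathbb T_3$ are finite families of cylinders of radius one in $\RR^3$, and any three unit directions, one from each family, have determinant at least $1/2$ in modulus, then
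\[
\int\prod_i\Big(\sum_{T\in\mathbb T_i}1_T\Big)^{1/2}=O\Big(\prod_i|\mathbb T_i|^{1/2}\Big).
\]
By repetition and approximation, the cylinders may carry weights.

\begin{proposition}\label{prop:restriction}
For $i=1,2,3$, let $\psi_i:[-1,1]^2\to\RR$ have $C^2$ norm at most $1/100$. Let $z_i(x)\in\RR^3$ be $x$ with $\psi_i(x)$ inserted as $i$th coordinate, and put $E_ig(t):=\int g(x)e^{\bfi t\cdot z_i(x)}\ud x$. Then for $R\geq4$,
\[
\int_{|t|\leq R}\prod_i|E_ig_i|\ud t\leq(\log R)^{O(1)}\prod_i\|g_i\|_2.
\]
\end{proposition}
\begin{proof}
Let $\mathcal K(R)$ be the best constant in
\[
\int_B\prod_i|F_i|\leq\mathcal K(R)R^{-3/2}\prod_i\|F_i\|_2,
\]
for balls $B$ of radius $R$ and functions $F_i$ with spectrum within $1/R$ of the $i$th graph. Then $\mathcal K(R)=O(1)$ for $1\leq R\leq4$. Fix a Schwartz function $\chi$ with $|\chi|\geq1$ on the unit ball and spectrum in the ball of radius $1/2$. Put $\chi_x(t):=\chi((t-x)/\sqrt R)$. For $R\geq4$,
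\[
\int_{B(x,\sqrt R)}\prod_i|F_i|\leq\mathcal K(\sqrt R)R^{-3/4}\prod_i\|F_i\chi_x\|_2 .
\]
Split $F_i$ into pieces whose spectra lie over squares of side $R^{-1/2}$. The products of the pieces with $\chi_x$ have boundedly overlapping spectra. Each piece is reproduced by convolution with an $L^1$-bounded bump adapted to a $\sqrt R\times\sqrt R\times R$ box normal to the graph. Hence $\|F_i\chi_x\|_2^2\leq R^{-1/2}\Phi_i(x)$, where $\Phi_i$ is a superposition of indicators of cylinders of radius $\sqrt R$, in normal directions, with total weight $O(\|F_i\|_2^2)$.

Guth's theorem gives $\int\prod_i\Phi_i^{1/2}=O(R^{3/2}\prod_i\|F_i\|_2)$. Integrating in $x$ we obtain $\mathcal K(R)=O(\mathcal K(\sqrt R))$, so $\mathcal K(R)\leq(\log R)^{O(1)}$. Now take $F_i=\chi(t/R)E_ig_i$. Plancherel's theorem on the planes normal to the $i$th axis gives $\|F_i\|_2^2=O(R\|g_i\|_2^2)$.
\end{proof}

\section{Determining the best translations}\label{sec:main}
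\noindent We can now state the main result. The subspaces in it will serve to exclude twists and glide reflections when we look for symmetries.

\begin{theorem}\label{th:main}
Suppose we are given images $f,h$ and a list of pairs $(\bar Q,V)$, where the matrices $\bar Q\in\GGG$ have mutual distances at least $1/m$ and each $V$ is a linear subspace of $\RR^n$. In time $N(\varepsilon^{-1}\log N)^{O(1)}$, a randomized algorithm returns for every pair a vector $\bar b\in V$ and an estimate of $C(\bar Q,\bar b)$. With probability at least $1-1/N$, all estimates have error at most $\varepsilon$, and all pairs satisfy
\[
C(\bar Q,\bar b)\geq\max_{b\in V}C(\bar Q,b)-\varepsilon.
\]
\end{theorem}

The list has $O(N)$ entries. It suffices to achieve error $O(\varepsilon)$, and we may assume $V\neq0$. Sections \ref{sec:algorithm} and \ref{sec:seeds} give the algorithm and reduce the theorem to a bound on its cost. This bound is proved for the plane in Section \ref{sec:plane}, and for space in Sections \ref{sec:typical}--\ref{sec:rotations}.

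\subsection{The algorithm}\label{sec:algorithm}
\noindent The algorithm repeats a \emph{trial}, which uses parameters $\kappa_0,\Lambda,\kappa,\gamma,\beta,\Lambda'$ chosen below. A trial is abandoned if it meets an undefined operation or exceeds a time limit $\lesssim N$.

\medskip\noindent\emph{Step 1: seeds and cells.} For $1\leq i\leq n$, draw $\theta_i,\eta_i,\xi_i$ from $\mu$ and $\eta_i'$ from the density proportional to $|q|^2$, all independently. Take the left singular vectors of $[\eta_1\cdots\eta_n]$ as coordinate axes for frequencies $\xi$ and translations $b$, and write $\xi^{(j)},b^{(j)}$ for the coordinates. Let $a_1\geq\cdots\geq a_n$ be the singular values, rounded down to powers of two. Put $\Sigma:={\rm diag}(a_j)$ and $D:=\det\Sigma$.

We use nested grids of frequency \emph{cells}, of levels $k=0,\ldots,J$. For $n=2$ their sides are $2^{-k}\kappa(a_1,a_2)$. For $n=3$ put $r_0:=\kappa a_3^2$ and $d_0:=r_0/a_2$. The sides are then, in this order,
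\begin{align*}
&(\kappa a_1,\ d,\ \kappa a_3),&&d=\kappa a_2,\ \kappa a_2/2,\ \ldots,\ d_0&&\text{(\emph{coarse} levels)},\\
&(r/a_1,\ r/a_2,\ r/a_3),&&r=r_0,\ r_0/2,\ \ldots&&\text{(\emph{fine} levels)}.
\end{align*}
The cells with $r=r_0$ are called \emph{bricks}.

To a level with cell sides $c_j$ correspond translation \emph{boxes} with sides $\beta/c_j$. Let $J$ be the first level, required to be fine if $n=3$, whose box centered at the origin contains $[-5m,5m]^n$. This box is subdivided successively into boxes of levels $J-1,\ldots,0$. Boxes missing $[-5m,5m]^n$ are never generated, so each level has $\lesssim N$ boxes.

\medskip\noindent\emph{Step 2: samples.} For $n=2$, the \emph{type} of a frequency $\xi$ is $\lambda(\xi)$. For $n=3$, let $\sigma$ be area divided by $\rho$ on the sphere $|\xi|=\rho$, so that ${\rm d}\xi=\rho\ud\rho\ud\sigma$. Let $\alpha(\xi)$ be the number
\[
\frac D{r_0^2}\,\sigma\{\xi'\text{ in the brick of }\xi:\ |\xi'|=|\xi|,\ \lambda(\xi')=\lambda(\xi)\},
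\]
rounded down to a power of two. The type of $\xi$ is then $(|\xi|,\lambda(\xi),\alpha(\xi))$.

Let $X_k(\xi)$ be the set of frequencies with the same type and the same cell of level $k$ as $\xi$. Conditioned on type and cell, $\mu$ is uniform on this set. The \emph{tested} indices at level $k$ are $i=1,2,3$ if $n=3$ and the level is fine, and only $i=1$ otherwise. For each level and each tested index, draw $\lesssim1$ uniform points from $X_k(\xi_i)$. These samples are shared by all pairs.

\medskip\noindent\emph{Step 3: search.} For each pair $(\bar Q,V)$, independently draw $Q$ from ${\rm d}Q$ restricted to the ball of radius $\varepsilon^2/m$ about $\bar Q$. Apply to $Q$ the \emph{admission test} of Section \ref{sec:plane} or \ref{sec:typical}, and go on only if $Q$ passes.

Let $\pi$ be the orthogonal projection onto $V$, and $\nu:=\dim V$. Tile $V$ by the lattice of parallelepipeds with edges $\kappa_0\pi\theta_1,\ldots,\kappa_0\pi\theta_\nu$, and call the preimages of the tiles under $\pi$ \emph{prisms}. With $T(\xi_i)$ the prism containing $\xi_i$, define
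\[
H_{i,k}(b):=\text{the mean of }\ \varphi_Q(\xi)\,1_{T(\xi_i)}(\xi)\,e^{\bfi\xi\cdot b}\ \text{ over }\xi\in X_k(\xi_i).
\]
Explore the boxes from level $J$ to level $0$. \emph{Keep} a box of level $k$ if, for all tested $i$, the sample estimate of $H_{i,k}$ at its center has modulus at least $\gamma/2$. Only kept boxes are subdivided.

For each kept box of level $0$, with center $b_0$, let $b_1\in V$ minimize $|\Sigma(b_1-b_0)|$. Output as a \emph{guess} a uniform point of
\begin{equation}\label{eq:guess}
\{b\in V:\ |\theta_j\cdot(b-b_1)|\leq\Lambda',\ 1\leq j\leq\nu\}.
\end{equation}

\medskip
This ends the trial. Factoring out $e^{\bfi\xi_i\cdot b}$ shows that $|H_{i,k}|$ varies by at most $32n\beta/\varepsilon$ on a box of level $k$. We choose $\beta\leq1$ so that this is at most $\gamma/8$. By Hoeffding's inequality we can choose the sample size so that, for any one pair, all estimates have error at most $\gamma/8$ with probability at least $1-1/N$. We then call the samples \emph{accurate}. In that case
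\begin{equation}\label{eq:kept}
|H_{i,k}|\geq\gamma/4\quad\text{on every kept box of level $k$, for all tested }i.
\end{equation}
Conversely, an explored box is then kept if it contains a point where all tested $|H_{i,k}|$ are at least $\gamma$.

\subsection{Good seeds}\label{sec:seeds}
\noindent Fix $Q$ and $V$, let $b^*$ maximize $C(Q,\cdot)$ on $V$, and assume $C(Q,b^*)\geq2\varepsilon$. Write $A:=[\xi_1\cdots\xi_n]$ and $A':=[\eta_1'\cdots\eta_n']$.

\begin{lemma}\label{lem:seeds}
With probability $\gtrsim1$, the seeds $\theta_i,\eta_i,\eta_i'$ are such that $1/N\lesssim a_j\lesssim1$, so that $J\lesssim1$, and the following hold.
\begin{itemize}
\item[(i)] If $n=3$, then $\Sigma^{-1}QA'$ and its inverse have norm at most $\Lambda$.
\item[(ii)] The guess $b$ made from the box of level $0$ containing $b^*$ satisfies $C(Q,b)\geq C(Q,b^*)-4\varepsilon$ with probability $\gtrsim1$.
\item[(iii)] There are cells $P_1,\ldots,P_n$ of level $0$ such that all $\xi_i\in P_i$ satisfy
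\begin{equation}\label{eq:cond}
\|\Sigma^{-1}A\|\leq\Lambda,\qquad\|A^{-1}\Sigma\|\leq\Lambda,\qquad|\xi_1^{(1)}|\geq a_1/(4\Lambda).
\end{equation}
\item[(iv)] There are $P_i'\subset P_i$ with $\mu(P_i')\gtrsim1$ such that $\xi_i\in P_i'$ implies $\varphi_Q(\xi_i)\neq0$ and $|H_{i,k}(b^*)|\geq\gamma$ for all $k$.
\end{itemize}
\end{lemma}
\begin{proof}
The measure $u:={\rm Re}(\varphi_Qe^{\bfi\xi\cdot b^*})\mu$ has $u(\RR^n)\geq\varepsilon$. Lemma \ref{lem:window}, applied to $V$ and $u$, gives a matrix $W_0$. Its inverse and determinant are taken on $V$. Since $|\varphi_Q|\lesssim1$, the sets obtained there from a tiling by cubes have $\mu$-measure $\gtrsim1$. So $\theta_1,\ldots,\theta_\nu$ is a $W_0$-basis with probability $\gtrsim1$, which we assume. For small $\kappa_0$ the lemma then applies to the prisms. It gives prisms $T_1,\ldots,T_\nu$ with $|u(T_j)|\gtrsim1$, such that any choice of one point from each is a $W_0$-basis.

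Apply Lemma \ref{lem:window} again, to $\RR^n$ and the measures $u_j:=\pm u|_{T_j}$, with signs making the masses positive. Call the resulting matrix $W$. By part (i) of that lemma, each $T_j$ contains a point $\zeta_j$ with $|W\zeta_j|\lesssim1$. The $\zeta_j$ form a $W_0$-basis, so
\begin{equation}\label{eq:compare}
|W_0^{-1}t|\lesssim\max_j|\zeta_j\cdot t|\lesssim|W^{-1}t|\qquad\text{for }t\in V.
\end{equation}

As before, the $\eta_i$ form a $W$-basis with probability $\gtrsim1$. For $n=3$ so do the $Q\eta_i'$, because $\int_P|q(Q^T\xi)|^2\ud\xi\geq|u_j(P)|^2$ for every $P$, by Cauchy--Schwarz. Assume both events. Then $W\Sigma$ and its inverse have norm $\lesssim1$, which gives the bounds on the $a_j$. It also gives a parameter $\Lambda$ such that the matrix of any $W$-basis satisfies the first two bounds in \eqref{eq:cond}. This proves (i).

Choose $\kappa$ so that $\Lambda^3\kappa$ is below a small absolute constant, and so that $W$ maps the cells of level $0$ to sets of diameter at most $\delta^5$. Lemma \ref{lem:window}(ii) gives cells $P_i$ with $\max_j|u_j(P_i)|\geq2\gamma$, for a parameter $\gamma$. The first row of $\Sigma^{-1}A$ has an entry of modulus at least $1/(2\Lambda)$, and entries vary by at most $\kappa$ on a cell. Renumbering the cells, we get (iii). For (iv), apply Lemma \ref{lem:martingale} to $Z=\varphi_Q1_{T_j}e^{\bfi\xi\cdot b^*}$, with $\mathcal F_k$ generated by the type and the cell of level $k$. Here $Z(\xi_i)\neq0$ implies $T(\xi_i)=T_j$.

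To prove (ii), let $G(b)$ be the real part of the integral in \eqref{eq:fourier}, and let $x$ be a standard Gaussian vector in $V$. Lemma \ref{lem:window}(i) gives $\mathbb EG(b^*+W_0x)\geq G(b^*)-\varepsilon$. Since $G\leq1$, we have $G(b^*+W_0x)\geq G(b^*)-2\varepsilon$ with probability at least $\varepsilon/2$. On the other hand, $\Pr(|x|>1/\varepsilon)\leq\varepsilon/4$. Hence the set of $b\in V$ with
\[
C(Q,b)\geq C(Q,b^*)-4\varepsilon,\qquad|W_0^{-1}(b-b^*)|\leq1/\varepsilon
\]
has volume $\gtrsim\det W_0$. For the box containing $b^*$ we have $|\Sigma(b_1-b^*)|\lesssim1$, so $|W_0^{-1}(b_1-b^*)|\lesssim1$ by \eqref{eq:compare}. As the $\theta_j$ form a $W_0$-basis, the parallelepiped \eqref{eq:guess} contains this set when $\Lambda'$ is large, and it has volume $\lesssim\det W_0$.
\end{proof}

\begin{proposition}\label{prop:cost}
For seeds as in Lemma \ref{lem:seeds}, there are $P_i''\subset P_i'$ with $\mu(P_i'')\gtrsim1$ such that the following hold whenever $\xi_i\in P_i''$.
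\begin{itemize}
\item[(a)] Step 2 takes expected time $\lesssim N$.
\item[(b)] The fixed matrix $Q$ is admitted with probability at least $1/2$, and its test takes expected time $\lesssim N$.
\item[(c)] There is a function $\Psi$ on $\GGG$ with $\int\Psi\lesssim1$ such that Step 3 takes expected time $\lesssim\Psi(Q')$ on any drawn matrix $Q'$ and any subspace.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Proposition \ref{prop:cost}]
Give each pair one default guess $b\in V$ with $|b|>5m$, for which $C=0$. This suffices for the pairs whose maximum is $O(\varepsilon)$. Consider any other pair, and condition on its matrix $Q$. By Lemma \ref{lem:cont}, $C(Q,\cdot)$ and $C(\bar Q,\cdot)$ differ by $O(\varepsilon)$, so we may assume $C(Q,b^*)\geq2\varepsilon$.

With probability $\gtrsim1$, all seeds are as in Proposition \ref{prop:cost}. Condition on such seeds. If $Q$ is admitted and the samples are accurate, then all boxes containing $b^*$ are kept. So, without the time limit, the trial produces an $O(\varepsilon)$-optimal guess with probability $\gtrsim1$.

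The pair under consideration costs $\lesssim N$ in expectation. The other matrices are drawn independently of the seeds, from disjoint balls of measure $\gtrsim1/N$. Together they cost $\lesssim N\int\Psi\lesssim N$ in expectation. By Markov's inequality, a large enough time limit $\lesssim N$ at most halves the probability of success.

After $\lesssim1$ trials, every pair has an $O(\varepsilon)$-optimal guess with probability at least $1-1/(2N)$. Estimate $C(\bar Q,b)$ to within $2\varepsilon$ for all $\lesssim N$ guesses, using \eqref{eq:fourier} and $\lesssim1$ fresh samples from $\mu$, with total failure probability $1/(2N)$. For each pair, return the guess with the largest estimate.
\end{proof}

To prove Proposition \ref{prop:cost} we discard exceptional frequencies. A bound with $\gtrsim$ holds \emph{typically} if, for every parameter $t$, it holds outside a subset of $P_i$ of $\mu$-measure $t$, with implied constant depending on $t$. We may impose $\lesssim1$ such bounds on $P_i''$. Several of them come from the \emph{pigeonhole principle}: if each class of a partition is split into at most $\ell$ parts, then the points whose part has conditional probability below $t/\ell$ have measure at most $t$.

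In proving (c) we may assume that the samples are accurate. The opposite event has probability at most $1/N$, and a search never costs more than $\lesssim N$.

\subsection{The plane}\label{sec:plane}
\noindent Write $\lambda=\lambda(\xi_1)$ and $X_k=X_k(\xi_1)$. By the pigeonhole principle, typically
\[
\lambda|X_0|\gtrsim1,\qquad|X_k|\gtrsim4^{-k}|X_0|.
\]
Then $X_k$ fills a fraction $\gtrsim1/N$ of its cell, and rejection sampling gives (a). We admit a matrix $Q'$ if $Q'^T\xi_1\in Y(\lambda)$. Part (b) follows from \eqref{eq:Y}.

The admitted matrices have measure
\[
O\big(|Y(\lambda)|/|\xi_1|^2\big)\lesssim1/(\lambda a_1^2)\lesssim|X_0|/a_1^2.
\]
For each of them, $\int|H_{1,k}|^2\lesssim1/|X_k|$ by Plancherel's theorem. A box of level $k$ has area $\approx4^k/(a_1a_2)$, so by \eqref{eq:kept} the number of kept boxes is $\lesssim a_1a_2/|X_0|$. The product of the two bounds is $a_2/a_1\leq1$, which proves (c).

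\subsection{Space: sampling and admission}\label{sec:typical}
\noindent Let $n=3$. By \eqref{eq:cond}, all points of $P_i$ satisfy $|\xi^{(j)}|\lesssim a_j$ for all $j$. For some $j=j(i)$, with $j(1)=1$, the coordinate $\xi^{(j)}$ has constant sign and modulus $\approx a_j$ on $P_i$. A sphere about the origin therefore meets $P_i$ in a graph over the other two coordinates, on which $\sigma$ has density $1/|\xi^{(j)}|$. In particular $\alpha\lesssim1$ on $P_i$.

\begin{lemma}\label{lem:typical}
For $\xi\in P_i$, abbreviate $\lambda(\xi),\alpha(\xi),X_k(\xi)$ to $\lambda,\alpha,X_k$. Let $S$ be the sphere about the origin through $\xi$, and let $B^*$ be the brick of $\xi$ dilated by $5\Lambda^2$ about its center. Typically:
\begin{itemize}
\item[(T1)] $\alpha\gtrsim1/N$;
\item[(T2)] $\sigma(X_k)\gtrsim\alpha r^2/D$ at fine levels, and $\sigma(X_k)\gtrsim\sigma(X_0)\,d/a_2$ at coarse levels;
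\item[(T3)] $X_k$ is a fraction $\gtrsim1$ of the points of $S$ in its cell with the same $\lambda$;
\item[(T4)] $\lambda\,\sigma(X_0)\gtrsim a_1^{-2}+\int_S|q|^2\ud\sigma$;
\item[(T5)] $\lambda\,\alpha\,r_0^2/D\gtrsim\int_{S\cap B^*}|q\circ Q^T|^2\ud\sigma$, for the fixed matrix $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
On a brick in $P_i$, the function $|\xi|^2/2$ varies by $\lesssim r_0$. So the points of the brick with $\alpha\leq t/N$ have volume $\lesssim(t/N)r_0^3/D$, where $r_0^3/D$ is the volume of the brick. Since $|P_i|\lesssim1$ and $\mu$ has density $O(N)$, this proves (T1). On the remaining points, $(\lambda,\alpha)$ takes $\lesssim1$ values.

A convex surface meets $O(\ell^2)$ cells of an $\ell\times\ell\times\ell$ grid. Hence $S$ meets $O((r_0/r)^2)$ fine cells of a brick. A cell of level $0$ contains $\kappa a_2/d$ coarse cells. The pigeonhole principle now gives (T2) and (T3).

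For given $(\lambda,\alpha)$, consider the points where the left side of (T4) is less than $t$ times the right side. Their $\mu$-measure is
\[
O(t)\int_{\rho\lesssim a_1}\Big(a_1^{-2}+\int_{|\xi|=\rho}|q|^2\ud\sigma\Big)\rho\ud\rho\lesssim t .
\]
For (T5), the same computation bounds the exceptional measure in one brick by $\lesssim t\int_{B^*}|q\circ Q^T|^2$. The dilated bricks overlap $\lesssim1$ times, so the sum is $\lesssim t$.
\end{proof}

We impose (T1)--(T5) on $P_i''$. Write $\lambda_i,\alpha_i,S_i$ for the data of $\xi_i$, and $Y_i:=Y(\lambda_i)$.

\begin{proof}[Proof of Proposition \ref{prop:cost}(a)]
Choose the two coordinates other than $j=j(i)$ uniformly in the cell and lift the point to $S_i$. Reject it unless it lies in the cell and has $\lambda=\lambda_i$, and correct for the density $1/|\xi^{(j)}|$ by a further rejection. The acceptance probability is $\gtrsim\sigma(X_k)a_j$ divided by the area of the face. By Lemma \ref{lem:typical}, this is $\gtrsim\alpha_i\gtrsim1/N$ at fine levels, and $\gtrsim1/(\lambda_1D)\gtrsim1/N$ at coarse levels.

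For an accepted point, compute $\alpha$. This is a sum over the $\lesssim N$ cubes of Lemma \ref{lem:tables}. Each term is the area of a spherical region cut out by twelve half-spaces, which the Gauss--Bonnet formula gives in constant time. Retain the point if $\alpha=\alpha_i$. By (T3), this happens with probability $\gtrsim1$.
\end{proof}

The bricks are chosen so that the three spheres become nearly orthogonal planes in suitable coordinates. For $0<s\leq4\Lambda r_0$ put
\begin{equation}\label{eq:chart}
z:=A^T(\xi-\xi_i)/s,\qquad\Gamma:=s(A^TA)^{-1}.
\end{equation}
By \eqref{eq:cond}, $\|\Gamma\|\leq s\Lambda^2/a_3^2\leq4\Lambda^3\kappa$, which is small. The sphere $S_i$ has the equation $2z_i+z^T\Gamma z=0$. Let $z'$ be $z$ without its $i$th coordinate. Then the cap
\[
\Delta_i(s):=\{\xi\in S_i:|z|\leq1\}
\]
lies on a graph $z_i=\psi_i(z')$ over $[-1,1]^2$, with $\|\psi_i\|_{C^2}=O(\|\Gamma\|)$. On this graph,
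\begin{equation}\label{eq:density}
{\rm d}\sigma=\frac{s^2}{|\det A|}\cdot\frac{{\rm d}z'}{1+(\Gamma z)_i},\qquad|\det A|\approx D.
\end{equation}
At a fine level we have $X_k(\xi_i)\subset\Delta_i(2\Lambda r)$. The cap $\Delta_i:=\Delta_i(2\Lambda r_0)$ lies in the dilated brick of $\xi_i$, has $\sigma(\Delta_i)\approx r_0^2/D$, and can be sampled uniformly in constant expected time.

The \emph{admission test} for a matrix $Q'$ first checks that $Q'^T\xi_i\in Y_i$ for all $i$, and that $Q'$ lies in
\[
\AAA:=\{Q'\in O(3):\|\Sigma^{-1}Q'A'\|\leq\Lambda\}.
\]
Then, for each $i$, it draws up to $\ell_i:=\lfloor t_0/\alpha_i\rfloor$ uniform points $\xi\in\Delta_i$, and rejects as soon as one satisfies $Q'^T\xi\in Y_i$. Here $t_0$ is a small parameter. Thus the match at $\xi_i$ must be rare among nearby frequencies. One draw rejects with probability
\[
y_i(Q'):=\sigma\{\xi\in\Delta_i:Q'^T\xi\in Y_i\}/\sigma(\Delta_i).
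\]

\begin{proof}[Proof of Proposition \ref{prop:cost}(b)]
The fixed matrix passes the first checks by Lemma \ref{lem:seeds} and \eqref{eq:Y}. By (T5) and Markov's inequality, $y_i(Q)\lesssim\alpha_i$. So $\sum_i\ell_iy_i(Q)\leq1/2$ for small $t_0$. Finally, $\ell_i\lesssim N$ by (T1).
\end{proof}

From now on $Q$ denotes an arbitrary element of $O(3)$. Put
\[
w_i(Q):=1_{Y_i}(Q^T\xi_i)/y_i(Q),\qquad w:=(w_1w_2w_3)^{1/2},
\]
where $0/0=0$. The test takes expected time $O(1+w_1+w_2+w_3)$. Since $(1-y)^\ell\leq\min\{1,1/((\ell+1)y)\}\leq((\ell+1)y)^{-1/2}$, we have
\begin{equation}\label{eq:admit}
\Pr(Q\text{ is admitted})\lesssim(\alpha_1\alpha_2\alpha_3)^{1/2}\,1_\AAA(Q)\,w(Q).
\end{equation}

\subsection{Space: counting translations}\label{sec:translations}
\noindent Write $\sigma_0:=\sigma(X_0(\xi_1))$.

\begin{lemma}\label{lem:boxes}
With accurate samples, the number of boxes explored for $Q$ is
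\[
\lesssim(\alpha_1\alpha_2\alpha_3)^{-1/2}\Big(1+\frac{a_1a_2}{a_3\sigma_0}\,y_1(Q)\Big).
\]
\end{lemma}
\begin{proof}
At a fine level, use \eqref{eq:chart} with $s=2\Lambda r$, and put $t:=sA^{-1}b$. Then $\xi\cdot b=\xi_i\cdot b+z\cdot t$, so $|H_{i,k}(b)|=|E_ig_i(t)|$ for a function $g_i$. By \eqref{eq:density} and (T2),
\[
\|g_i\|_2^2\lesssim\frac{r^2}{D\,\sigma(X_k(\xi_i))}\lesssim\frac1{\alpha_i}.
\]
In the variable $t$, each box has volume $\approx1$ and lies in the ball of radius $(NK)^{O(1)}$ about the origin. By \eqref{eq:kept} and Proposition \ref{prop:restriction}, the number of kept boxes is $\lesssim(\alpha_1\alpha_2\alpha_3)^{-1/2}$. This accounts for the fine levels.

Suppose that some box is kept at $r=r_0$. By \eqref{eq:kept}, $\varphi_Q$ is then nonzero on a fraction $\gtrsim1$ of the set $X_k(\xi_1)\subset\Delta_1$ of that level. So \eqref{eq:Y} gives
\begin{equation}\label{eq:ylarge}
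\alpha_1\lesssim y_1(Q).
\end{equation}
Each such box splits into $(a_1/a_3)^2$ boxes of the coarse level $d=d_0$. Fix one of these. From here on only $b^{(2)}$ is subdivided, within an interval $I$ of length $\beta/d_0$.

At the coarse level with side $d$, let $\varpi$ be the probability that two independent uniform points of $X_k(\xi_1)$ have second coordinates within $d_0$. Two such points lie on the same sphere, so the squares of their first coordinates differ by $\lesssim a_2d_0+a_3^2\lesssim r_0$. By \eqref{eq:cond}, the first coordinates differ by $\lesssim r_0/a_1$. Given one point, the other is thus confined to $\lesssim1$ bricks. By the definition of type, each brick meets $X_k(\xi_1)$ in measure at most $2\alpha_1r_0^2/D$. Using (T2), we get
\[
\frac d{d_0}\,\varpi\lesssim\frac d{d_0}\cdot\frac{\alpha_1r_0^2}D\cdot\frac{a_2}{d\,\sigma_0}\approx\frac{\alpha_1a_2a_3}{a_1\sigma_0}=:\Xi.
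\]
For $d=d_0$ we have $\varpi=1$, so $\Xi\gtrsim1$.

Majorize $1_I$ by a nonnegative function with integral $O(1/d_0)$ and spectrum in $[-d_0,d_0]$. Expanding the square gives $\int_I|H_{1,k}|^2\ud b^{(2)}\lesssim\varpi/d_0$, for fixed $b^{(1)},b^{(3)}$. The boxes have length $\beta/d$ in this direction, so by \eqref{eq:kept} the number kept is $\lesssim d\varpi/d_0\lesssim\Xi$. The coarse levels therefore contribute
\[
\lesssim(\alpha_1\alpha_2\alpha_3)^{-1/2}\,\frac{a_1^2}{a_3^2}\,\Xi=(\alpha_1\alpha_2\alpha_3)^{-1/2}\,\frac{a_1a_2}{a_3\sigma_0}\,\alpha_1
\]
boxes, and \eqref{eq:ylarge} completes the proof.
\end{proof}

\subsection{Space: counting rotations}\label{sec:rotations}
\noindent The densities $\alpha_i$ cancel between \eqref{eq:admit} and Lemma \ref{lem:boxes}. So the expected time spent on $Q$ is $\lesssim\Psi(Q)$, where
\[
\Psi:=1+w_1+w_2+w_3+w+\frac{a_1a_2}{a_3\sigma_0}\,1_\AAA\,w\,y_1.
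\]
The next lemma shows that $\int\Psi\lesssim1$. This completes the proofs of Proposition~\ref{prop:cost} and Theorem~\ref{th:main}.

\begin{lemma}\label{lem:average}
We have $\int w_i\ud Q=O(1)$, $\int w\ud Q=O(1)$, and
\[
\int_\AAA w\,y_1\ud Q\lesssim\frac{a_3\sigma_0}{a_1a_2}.
\]
\end{lemma}
\begin{proof}
Use \eqref{eq:chart} with $s=2\Lambda r_0$. For $\omega\in\RR^3$ let $[\omega]$ be the matrix of $x\mapsto\omega\times x$, and put
\[
R_\omega:=\exp\big(sA^{-T}[\omega]A^{-1}\big).
\]
This is a rotation, since the exponent is skew-symmetric. In the chart at $\xi_i$ it acts by
\[
z\longmapsto v_i(\omega)+\exp([\omega]\Gamma)z,\qquad v_i(\omega):=\sum_{l\geq1}\frac1{l!}([\omega]\Gamma)^{l-1}[\omega]e_i,
\]
where $e_i$ is the $i$th standard vector. On the unit ball, $v_i(\omega)$ is within $O(\|\Gamma\|)$ of $\omega\times e_i$ in the $C^2$ norm. So the maps $B_i(\omega):=v_i(\omega)'$ satisfy the hypothesis of Theorem \ref{th:LW}. Let $\omega$ be uniform in the ball of radius $\min(c_0,1/8)$. Then
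\begin{equation}\label{eq:caps}
R_\omega\xi_i\in\Delta_i(s/2)\subset R_\omega\Delta_i\subset\Delta_i(2s).
\end{equation}

If $Q_0$ is Haar distributed and independent of $\omega$, then $Q:=R_\omega^TQ_0$ is Haar distributed. Fix $Q_0$, and let $Z_i\subset\RR^2$ consist of the coordinates $z'$ of the points $\xi\in\Delta_i(s/2)$ with $Q_0^T\xi\in Y_i$. By \eqref{eq:density} and \eqref{eq:caps},
\[
Q^T\xi_i\in Y_i\iff B_i(\omega)\in Z_i,\qquad\qquad|Z_i|=O(y_i(Q)).
\]
Thus $w_i(Q)=O\big(1_{Z_i}(B_i(\omega))/|Z_i|\big)$. The map $\omega\mapsto(B_i(\omega),\omega_i)$ is bi-Lipschitz, so $\mathbb E_\omega w_i=O(1)$. Theorem \ref{th:LW} gives $\mathbb E_\omega w=O(1)$. Averaging over $Q_0$ proves the first two claims.

For the third, define $y^+$ like $y_1$, with $\Delta_1(2s)$ in place of $\Delta_1$. By \eqref{eq:caps}, $y_1(Q)=O(y^+(Q_0))$. The matrix $A^{-1}R_\omega A=\exp(\Gamma[\omega])$ has norm at most $2$. So $Q\in\AAA$ implies that $Q_0$ lies in $\AAA^+:=\{Q_0:\|\Sigma^{-1}Q_0A'\|\leq2\Lambda^3\}$. Averaging over $\omega$ first, we obtain
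\begin{equation}\label{eq:last}
\int_\AAA w\,y_1\ud Q\lesssim\int_{\AAA^+}y^+\ud Q_0\leq\sup_{\xi\in\Delta_1(2s)}\Pr\big(Q_0^T\xi\in Y_1,\ Q_0\in\AAA^+\big).
\end{equation}
Fix such a $\xi$. It satisfies $|\xi^{(1)}|\approx|\xi|\approx a_1$. The point $Q_0^T\xi$ is uniform on $S_1$, and $\sigma(S_1)\approx a_1$. By (T4),
\[
\Pr(Q_0^T\xi\in Y_1)\lesssim\frac1{a_1\lambda_1}\int_{S_1}|q|^2\ud\sigma\lesssim\frac{\sigma_0}{a_1}.
\]

Given $Q_0^T\xi$, the matrix $Q_0$ is uniform on two circles. If $Q_1,Q_2$ lie on the same circle, then $R:=Q_1Q_2^{-1}$ is a rotation about $\xi$, by an angle $\phi$ say. Suppose that both lie in $\AAA^+$. By Lemma \ref{lem:seeds}(i), $|\det A'|\approx D$, so the matrices $\Sigma^{-1}Q_lA'$ and their inverses have norm $\lesssim1$. Hence $\|\Sigma^{-1}R^{\pm1}\Sigma\|\lesssim1$, which gives $|R_{32}|,|R_{23}|\lesssim a_3/a_2$. Since
\[
R_{32}-R_{23}=2\sin\phi\cdot\xi^{(1)}/|\xi|,
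\]
we get $|\sin\phi|\lesssim a_3/a_2$. The conditional probability of $\AAA^+$ is therefore $\lesssim a_3/a_2$, and \eqref{eq:last} is $\lesssim a_3\sigma_0/(a_1a_2)$.
\end{proof}

\section{Applications and performance}\label{sec:applications}
\noindent The algorithms of this section succeed with probability at least $1-1/N$. When Theorem \ref{th:main} is called several times, we reduce its failure probability by repetition, as in its proof.

\subsection{Approximate congruences}

\begin{corollary}\label{cor:congruence}
Given two images, in time $N(\varepsilon^{-1}\log N)^{O(1)}$ one can find an isometry maximizing their correlation up to $\varepsilon$. The same holds for direct isometries, and for plane similarities with ratio in $[1/2,2]$.
\end{corollary}
\begin{proof}
Take a grid of spacing about $\varepsilon^2/m$ in the set of allowed linear parts, and split it into $\lesssim1$ lists that are $1/m$-separated. Apply Theorem \ref{th:main} to each list with $V=\RR^n$, and return the map with the largest estimate. By Lemma \ref{lem:cont}, the error is $O(\varepsilon)$.
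\end{proof}

For example, let $F$ and $H$ be arbitrary nonempty unions of voxels, and take their normalized indicator functions as images. We then find a rigid motion $g$ for which the volume of $F\cap gH$ is within $\varepsilon\sqrt{|F||H|}$ of its maximum. The error is measured against the shapes and not against the surrounding cube. It therefore remains meaningful for thin shapes, such as the voxels met by a curve or a surface.

\subsection{Approximate symmetries}
\noindent Specifying a reflection, a central inversion, or a rotation or rotatory reflection by a given angle amounts to specifying a conjugacy class of isometries.

\begin{corollary}\label{cor:symmetry}
Let $f$ be an image and let $Q_0\in O(n)$ satisfy $Q_0^k=I$. Among the isometries $g$ conjugate to $x\mapsto Q_0x$, one maximizing $\langle f,f_g\rangle$ up to $\varepsilon$ can be found in time $N(k\varepsilon^{-1}\log N)^{O(1)}$.
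\end{corollary}
\begin{proof}
These isometries are the maps $Qx+b$, with $Q$ conjugate to $Q_0$ in $O(n)$ and $b$ in the range $V_Q$ of $I-Q$. The orthogonal projection onto $V_Q$ is $I-k^{-1}\sum_{j=0}^{k-1}Q^j$, which is $k$-Lipschitz in $Q$. Take a net of spacing about $\varepsilon^2/(km)$ in the conjugacy class of $Q_0$. If $\bar Q$ is the net point nearest to $Q$, then every $b\in V_Q$ with $|b|\leq5m$ is within $O(\varepsilon^2)$ of $V_{\bar Q}$. By Lemma \ref{lem:cont}, it suffices to apply Theorem \ref{th:main} to the pairs $(\bar Q,V_{\bar Q})$, split into $(k/\varepsilon)^{O(1)}$ separated lists.
\end{proof}

For a normalized indicator function, $\langle f,f_g\rangle$ is the fraction of the shape that $g$ maps back into the shape. So the corollary also detects symmetries that hold only for a fixed fraction of it.

\subsection{Performance}
\noindent Table \ref{tab:times} compares the running times with exhaustive search at voxel resolution. Reflections and central inversions are omitted, since they have only about $N$ candidates to begin with. The dependence on $N$ is optimal up to logarithms, since locating a single nonzero voxel already requires $\Omega(N)$ probes.

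\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
transformations & exhaustive search & this paper\\
\midrule
plane isometries & $N^{3/2}$ & $N$\\
plane similarities of bounded ratio & $N^2$ & $N$\\
space rotations of fixed order & $N^{4/3}$ & $N$\\
rotatory reflections of fixed order $>2$ & $N^{5/3}$ & $N$\\
space isometries & $N^2$ & $N$\\
\bottomrule
\end{tabular}
\caption{Running times for fixed $\varepsilon$, without logarithmic factors.}\label{tab:times}
\end{table}

These bounds are asymptotic. The exponent of $\varepsilon^{-1}\log N$ given by the proof is large, and the algorithm has not been implemented. Also, $N$ counts all voxels of the grid, including empty ones. For an exactly known rational curve of low degree, the methods of \cite{AHM,AHM2} remain preferable.

\section{Conclusion}\label{sec:conclusion}
\noindent We have shown that the best approximate congruence of two arbitrary plane or space images, and the best approximate symmetry of each fixed type, can be found up to an additive error in near-linear time. In space this improves the classical search from quadratic to essentially linear. Three questions remain open: whether the residual $\|f-h_g\|_2$ can be minimized within a factor $1+\varepsilon$ in the same time, whether randomness is needed, and whether space similarities and affine maps can be treated as quickly.

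\end{document}
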